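# The bar–cobar adjunction from one internal Hom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lurie's bar–cobar adjunction for monoidal ∞-categories, with no exactness assumption on the tensor product. An algebra is a monoidal diagram indexed by $\Delta_+$. The cones on this diagram form a monoidal category, because Segal objects are closed under internal Hom. The bar construction is the terminal object of that category, and a terminal object is automatically a terminal algebra. We also prove Hörmann's refinement of the theorem.

## 1. Introduction

"Category" means ∞-category, and "cofinal" refers to colimits. We write $\mathrm{Tw}(C)\to C\times C^{op}$ for the right fibration with fibres $\mathrm{Map}_C(c,d)$. For any right fibration $M\to C\times D$, we write $M(c,d)$ for its fibres.

If $C$ is monoidal, so is $\mathrm{Tw}(C)$. Put $\mathrm{Coalg}(C)=\mathrm{Alg}(C^{op})^{op}$. Lurie's functors Bar and Cobar are, by definition, the functors that represent the right fibration
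$$\mathrm{Alg}(\mathrm{Tw}\,C)\to \mathrm{Alg}(C)\times \mathrm{Coalg}(C)^{op}$$
in its two variables. We prove their existence in the general form of [HA, Proposition 5.2.2.27].

**Theorem 1.** Let $M\to C\times D$ be a monoidal functor whose underlying functor is a right fibration. Assume that:

1. $M(c,\mathbf 1)$ is contractible for every $c$;
2. every presheaf $M(c,-)$ is representable, say by $\mathbb Dc\in D$;
3. $D$ has totalizations.

Then for each $A\in\mathrm{Alg}(C)$, the presheaf $\mathrm{Alg}(M)(A,-)$ on $\mathrm{Alg}(D)$ is representable. The representing algebra has underlying object $\mathrm{Tot}\,\mathbb D(A^{\otimes\bullet})$.

**Corollary 2** ([HA, Theorem 5.2.2.17], [Hö, Corollary 3.13]). Let $C$ be monoidal. If $\mathbf 1$ is terminal and $C$ has geometric realizations, then Bar exists, with underlying object $|A^{\otimes\bullet}|$. If $\mathbf 1$ is initial and $C$ has totalizations, then Cobar exists. If both hold, there is an adjunction
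$$\mathrm{Bar}:\mathrm{Alg}(C)\rightleftarrows\mathrm{Coalg}(C):\mathrm{Cobar}.$$

*Proof.* Apply Theorem 1 to $\mathrm{Tw}(C)\to C\times C^{op}$, and then again with the factors interchanged. This gives natural equivalences
$$\mathrm{Map}(\mathrm{Bar}A,X)\simeq\mathrm{Alg}(\mathrm{Tw}\,C)(A,X)\simeq\mathrm{Map}(A,\mathrm{Cobar}X).\qquad\square$$

### Previous proofs

The difficulty is to construct a coherent comultiplication on $|A^{\otimes\bullet}|$ and to prove its universal property. I know of three approaches.

* Lurie [HA, §5.2.2] passes to monoidal categories of bimodules, in which $A$ becomes the unit. This needs the theory of relative tensor products, and an enlargement of the categories so that these products exist.
* Brantner–Campos–Nuiten [BCN, §3.4] and Blans–Blom [BB, §4.1] use coendomorphism objects and compatible module and comodule structures. The comparison with the twisted arrow definition is a further step. In [BB, Proposition 4.1.20] it is made assuming that $\otimes$ preserves realizations.
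* Hörmann [Hö] uses twisted arrow operads, partially lax limits, and the functoriality of Day convolution in profunctors. His proof depends on an equivalence $\rho^*$ whose ∞-categorical proof is omitted in [Hö, §4.2].

### What is new

The new contribution is the proof of Theorem 1, which occupies §3. One pullback, formula (1) below, supplies all the coherence. The universal property holds because the diagonal of $\Delta_+$ preserves the terminal object. The only calculation rewrites one limit over an ordinary category as a totalization.

The proof uses no modules, relative tensor products, coendomorphism objects, Day convolution or operadic Kan extensions. Its last step, taking a terminal algebra, also occurs in Lurie's proof.

Sections 4 and 5 are not needed for Theorem 1 or Corollary 2. They prove the rest of Hörmann's two existence theorems. Section 4 proves his factorization of Bar, including the omitted equivalence. Section 5 treats his "classical" adjunction; there I only shorten his argument.

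## 2. Standard facts

Choose a universe in which the given categories are small. The category $\mathrm{sCat}=\mathrm{Fun}(\Delta^{op},\mathrm{Cat})$ is cartesian closed. Write $[J,M]$ for its internal Hom, and put $\mathrm{Hom}(J,M)=[J,M]_0$. Then
$$[J,M]_n=\mathrm{Hom}(J\times\Delta^n,M),$$
where $\Delta^n$ is the representable object, which is levelwise discrete.

Call $M$ *Segal* if $M_n\simeq M_1\times_{M_0}\cdots\times_{M_0}M_1$ via the usual maps. A monoidal category is a Segal object with $M_0\simeq *$. Its underlying category is $M_1$, and Hom gives the category of monoidal functors.

**(S1)** *If $M$ is Segal, so is $[J,M]$.*

For simplicial spaces this is Rezk's theorem that functor objects of Segal spaces are Segal spaces [R, Theorem 7.1]. To deduce our case, write $J$ as a colimit of objects $E\times\Delta^m$ with $E$ constant. For any category $E'$, the simplicial space $\mathrm{Map}(E',[E\times\Delta^m,M]_\bullet)$ is $\mathrm{Map}(E'\times E,M_\bullet)^{\Delta^m}$, to which Rezk's theorem applies.

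**(S2)** *Let $K=\Delta_+$ be the monoidal category of finite linearly ordered sets under ordinal sum. Then $\mathrm{Alg}(C)\simeq\mathrm{Hom}(K,C)$, naturally in $C$* [HA, Proposition 2.2.4.9].

An algebra $A$ corresponds to the functor $a\mapsto A^{\otimes a}$. Each category $K_k=\Delta_+^k$ has a terminal object.

**(S3)** *A terminal object of a monoidal category $W$ underlies a terminal object of $\mathrm{Alg}(W)$* [HA, §3.2.2].

**(S4)** *Let $M\to B$ be a levelwise right fibration in $\mathrm{sCat}$. Then $\mathrm{Hom}(J,M)\to\mathrm{Hom}(J,B)$ is a right fibration. Its fibre $\mathrm{Lift}(b)$ over $b$ has the following properties.*

* *(a) Let $\mathrm{el}(J)\to\Delta^{op}$ be the cocartesian fibration with fibres $J_k^{op}$. Then $\mathrm{Lift}(b)\simeq\lim_{j\in \mathrm{el}(J)}M(bj)$, naturally in $b$, where $M(bj)$ is the fibre over $bj$.*
* *(b) Restriction along a levelwise cofinal map $J'\to J$ does not change $\mathrm{Lift}(b)$.*

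Indeed, $M\to B$ induces a right fibration between the cartesian unstraightenings over $\Delta$. Lifts along a right fibration form the limit of its fibres [HTT, §3.3.3], and here they automatically preserve cartesian arrows. This gives the first claim and (a). For (b), the end formula writes $\mathrm{Hom}(J,M)$ as a limit of the categories $\mathrm{Fun}(J_l,M_k)$. For each of these, the space of lifts is a limit over $J_l^{op}$, which cofinal restriction does not change.

We also need an elementary observation about limits.

**Lemma 3.** Let $F:J\to\mathcal X$ be a diagram in a complete category, and let $x_0\in J$. Suppose that $J$ has an endofunctor $x\mapsto x^\flat$ with natural maps
$$x\xleftarrow{\ \varepsilon_x\ }x^\flat\xrightarrow{\ p_x\ }x_0 .$$
If $F$ inverts $\varepsilon_{x_0}$ and every $p_x$, then $\lim F\to F(x_0)$ is an equivalence.

*Proof.* Let $c$ be the limit cone. The cone $F(\varepsilon)F(p)^{-1}$ defines a map $\sigma:F(x_0)\to\lim F$, and $c_{x_0}\sigma$ is invertible by hypothesis. As cones on $J$, we have $F(p)\,c_{(-)^\flat}\simeq c_{x_0}$ and $F(\varepsilon)\,c_{(-)^\flat}\simeq c$. Hence $\sigma c_{x_0}\simeq\mathrm{id}$. $\square$

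## 3. Proof of Theorem 1

Regard $A$ as a monoidal functor $K\to C$. The map $A\times\mathrm{id}:K\times D\to C\times D$ has an adjoint $D\to[K,C\times D]$. Define the *category of cones* as the pullback
$$W=D\times_{[K,\,C\times D]}[K,M]\quad\text{in }\mathrm{sCat}.\tag{1}$$
Thus $W_n\to D_n$ is a right fibration. Its fibre over $y:\Delta^n\to D$ is the space of lifts of $A\times y:K\times\Delta^n\to C\times D$.

### Step 1. $W$ is a monoidal category

By (S1), $W$ is a pullback of Segal objects, so it is Segal. By (S4a), $W_0$ is a limit of products of spaces $M(A^{\otimes a},\mathbf 1)$. These are contractible by hypothesis 1.

### Step 2. $\mathrm{Alg}(W)\to\mathrm{Alg}(D)$ is classified by $\mathrm{Alg}(M)(A,-)$

Apply $\mathrm{Hom}(K,-)$ to (1). We find that $\mathrm{Alg}(W)\to\mathrm{Alg}(D)$ is a right fibration whose fibre over $X$ is the space of lifts of
$$A\times X:K\times K\to C\times D.$$
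On the other hand, $\mathrm{Alg}(M)(A,X)$ is the space of lifts of $(A,X):K\to C\times D$.

The diagonal $K\to K\times K$ preserves terminal objects levelwise, so it is levelwise cofinal. By (S4b), restriction along it is an equivalence
$$\mathrm{Alg}(W)\simeq\{A\}\times_{\mathrm{Alg}(C)}\mathrm{Alg}(M)\quad\text{over }\mathrm{Alg}(D).$$

A right fibration is representable exactly when its total category has a terminal object. By (S3), the theorem therefore reduces to the next step.

### Step 3. $W_1$ has a terminal object, lying over $\mathrm{Tot}\,\mathbb D(A^{\otimes\bullet})$

By (S4a), the presheaf classifying $W_1\to D_1$ is the limit of a diagram $F$ of presheaves indexed by the ordinary category $Q=\mathrm{el}(K\times\Delta^1)$. We compute this limit.

**The index category.** Call a map in $\Delta$ *active* if it preserves both endpoints. Sending an $a$-element ordered set to its set of cuts $[a]$ identifies $\Delta_+^{op}$ with the category of active maps. Ordinal sum becomes end-to-end gluing $\vee$.

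An object of $T=\mathrm{el}(K)$ is therefore a list $([a_1],\dots,[a_k])$, or equivalently an active map
$$\beta:[k]\to[m]=[a_1]\vee\dots\vee[a_k].$$
Borrowing terms from [DS], we call it a *necklace*. The elements of $[k]$ are its *joints*, and the intervals $[\beta(j-1),\beta(j)]$ are its *beads*. A morphism $\beta\to\beta'$ is a pair of monotone maps
$$\kappa:[k']\to[k],\qquad\gamma:[m]\to[m'],\qquad\gamma\beta\kappa=\beta'.$$
(The definition of $\mathrm{el}(K)$ gives $\gamma$ on $[\beta\kappa(0),\beta\kappa(k')]$, and it extends uniquely to $[m]$.)

An object of $Q$ is a necklace with a map $\varphi:[k]\to[1]$, and morphisms satisfy $\varphi\kappa=\varphi'$. If $\varphi$ is surjective, *mark* the bead at which it jumps. The value of $F$ is a product over the beads. A marked bead $[a]$ contributes $M(A^{\otimes a},-)$. An unmarked bead $[a]$ contributes $M(A^{\otimes a},\mathbf 1)\simeq *$.

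**Reduction to $\Delta$.** Let $Q^\circ\subset Q$ be the full subcategory of objects with a marked bead. Outside $Q^\circ$ the diagram $F$ is terminal, and no arrow enters $Q^\circ$ from outside. So $F$ is right Kan extended from $Q^\circ$.

In $Q^\circ$, each $\gamma$ carries the marked bead into the marked bead. Taking the marked bead is thus a functor $g:Q^\circ\to\Delta$. Let $G$ be the right Kan extension of $F|_{Q^\circ}$ along $g$. Then
$$\lim_QF\simeq\mathrm{Tot}\,G,\qquad G^a=\lim_{[a]/g}F .$$

**The terms of $G$.** An object $x$ of $[a]/g$ is a necklace with a marked bead $[b]$ and a map $h:[a]\to[b]$. Let $x_0$ be the single marked bead $[a]$, with $h=\mathrm{id}$. Define $x^\flat$ by replacing the marked bead of $x$ with the three beads
$$[0,h(0)],\qquad[a],\qquad[h(a),b].$$
The middle one is marked and carries the identity map from $[a]$. This is a functor: extend $\kappa$ by the identity on the two new joints, and replace $\gamma$ by $\gamma\vee\mathrm{id}_{[a]}\vee\gamma$. There are two natural maps.

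* The map $\varepsilon:x^\flat\to x$ omits the new joints and applies $\mathrm{id}\vee h\vee\mathrm{id}$.
* The map $p:x^\flat\to x_0$ keeps only the new joints and collapses everything outside $[a]$.

The map $F(p_x)$ is the projection onto the marked factor, so it is invertible. At $x_0$, the maps $\varepsilon,p:([0],[a],[0])\to([a])$ have a common section, which inserts the two beads $[0]$. Hence $F(\varepsilon_{x_0})$ is invertible too. Lemma 3 gives
$$G^a\simeq F(x_0)=M(A^{\otimes a},-).$$

By hypothesis 2 and the Yoneda lemma, $G$ comes from a cosimplicial object $\mathbb D(A^{\otimes\bullet})$ of $D_1$. Its totalization exists by hypothesis 3 and represents $\lim_QF$. This proves Theorem 1. $\blacksquare$

**Remark.** The cosimplicial operators are the usual ones. The counit $Gg\to F$ is invertible on single beads. It is therefore invertible on all of $Q^\circ$, since both sides invert the projection onto the marked bead. So active maps act through the multiplication and unit of $A$. An outer coface comes from merging the marked bead with an adjacent unmarked $[1]$, so it tensors with the unique point of $M(A,\mathbf 1)$. For $M=\mathrm{Tw}(C)$, that point is the augmentation.

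## 4. Hörmann's factorization of Bar

In the last two sections we use the pointwise formula for relative Kan extensions ([HTT, §§4.3.1–4.3.2], applied to a mapping cylinder).

**(S5)** *Let $\mathcal V\to S$ be a cocartesian fibration, with transport functors $\alpha_!$. Let $f:\mathcal A\to\mathcal B$ and $H:\mathcal A\to\mathcal V$ be functors over $S$.*

* *Suppose that, for each $b$, the presheaf $y\mapsto\lim_{b\to fa}\mathrm{Map}(\alpha_!y,Ha)$ is representable in the fibre of $\mathcal V$ over the image of $b$. Here $\alpha$ is the image in $S$ of $b\to fa$. Then the right adjoint $f_*$ of restriction is defined at $H$, and its values are the representing objects.*
* *Suppose that, for each $b$, the diagram $(fa\to b)\mapsto\alpha_!Ha$ has a colimit preserved by all further transport. Then the left adjoint $f_!$ is defined at $H$, and its values are these colimits.*

Let $C$ be monoidal, with terminal unit and geometric realizations. Put $V=C^{op}$, and let $V^\otimes\to\Delta^{op}$ be its cocartesian fibration.

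Let $P$ be the category of lists $([a_1],\dots,[a_n])$ of objects of $\Delta$. A morphism to $([b_1],\dots,[b_k])$ consists of $\varphi:[k]\to[n]$ and monotone maps out of the (possibly empty) joins,
$$[a_{\varphi(j-1)+1}]*\dots*[a_{\varphi(j)}]\to[b_j]\qquad(1\le j\le k).$$
Let $\pi:P\to\Delta^{op}$ be the projection. The canonical maps from $*$ to $\vee$ define a functor $\rho:T\to P$ that is the identity on objects.

The *inert* arrows of $T$ and $P$ are the projections onto consecutive sublists. Write $\mathrm{Alg}_T(V)$ and $\mathrm{Alg}_P(V)$ for the functors to $V^\otimes$ over $\Delta^{op}$ that send inert arrows to cocartesian arrows. Thus $\mathrm{Alg}_T(V)$ consists of the lax monoidal functors $K^{op}\to V$. Hörmann's *classical bar construction* is $\mathrm{bar}\,A=A^{op}$.

After taking opposites, the following is [Hö, Theorem 3.12].

**Theorem 4.**

* (a) The functor $\rho^*:\mathrm{Alg}_P(V)\to\mathrm{Alg}_T(V)$ is an equivalence.
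* (b) The functor $\pi^*:\mathrm{Alg}(V)\to\mathrm{Alg}_P(V)$ has a right adjoint $\pi_*$. On underlying objects it is totalization in $V$, that is, realization in $C$.
* (c) There is a natural equivalence $\mathrm{Bar}\,A\simeq\pi_*(\rho^*)^{-1}\mathrm{bar}\,A$.

*Proof of (a).* We repeat Step 3 with several marked beads. Fix $H\in\mathrm{Alg}_T(V)$ and $b=([a_1],\dots,[a_n])$. An object $x$ of $b/\rho$ consists of a necklace $\beta$, a map $\varphi:[k]\to[n]$, and maps $h_i:[a_i]\to[m]$, such that $\beta$ and the $h_i$ form a monotone map
$$\varphi^{-1}(0)*[a_1]*\varphi^{-1}(1)*\dots*[a_n]*\varphi^{-1}(n)\to[m].$$
For indices $i$ discarded by $\varphi$, this forces $h_i$ to be constant at an endpoint. Let $x_0$ be the identity of $b$. We claim that the diagram
$$\Phi(x)=\mathrm{Map}(\varphi^*(-),H\beta)$$
of presheaves on $V_n$ has limit $\Phi(x_0)$. For $n=0$ all its values are terminal, because the unit of $V$ is initial. So let $n\geq1$.

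Form $x^\flat$ by replacing each interval $[h_i(0),h_i(a_i)]$ of $[m]$ with a marked bead $[a_i]$. Its endpoints are new joints, on which $\varphi^\flat$ takes the values $i-1$ and $i$. The map $\varepsilon$ omits the new joints and applies the $h_i$. The map $p$ collapses the unmarked beads, and keeps the left joint of $[a_1]$ and the right joint of every $[a_i]$. These constructions are natural as in Step 3.

The presheaf $\Phi(x^\flat)$ is the product of the marked factors $\mathrm{Map}(y_i,H[a_i])$ and contractible factors $\mathrm{Map}(\mathbf 1,-)$. Factor $p_x$ as $x^\flat\to\bar x\to x_0$, where the first map keeps all joints and shrinks each unmarked bead to $[0]$. The second map has the section $(\varphi^\flat,\mathrm{id})$. Both the first map and this section act as the identity on the marked factors. So $\Phi$ inverts $p_x$. For $x=x_0$ we have $x^\flat=\bar x$, and the same section splits $\varepsilon$. Lemma 3 proves the claim.

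By (S5), $\rho_*H$ exists and the counit $\rho^*\rho_*H\to H$ is invertible. Every inert arrow of $P$ comes from one of $T$, so $\rho_*H$ lies in $\mathrm{Alg}_P(V)$. Since $\rho^*$ is conservative, the unit is invertible as well.

*Proof of (b).* Let $H\in\mathrm{Alg}_P(V)$. The inclusion of the fibre $\Delta^{\times n}$ into $[n]/\pi$ is initial. Indeed, its comma categories are products of copies of $\Delta$ and of categories of maps $[a_1]*\dots*[a_r]\to[b]$, with $r$ and $b$ fixed. The latter are weakly contractible. To see this, prepend to $[a_1]$ a point mapping to $0$, restrict to that point, and then do the same for $[a_2],\dots,[a_r]$.

The presheaf in (S5) is therefore
$$y\mapsto\lim_{\Delta^{\times n}}\prod_i\mathrm{Map}(y_i,H[a_i])\simeq\prod_i\mathrm{Map}(y_i,\mathrm{Tot}\,H).$$
So $\pi_*H$ exists. Its comparison map for the $i$-th inert projection is inverse to the equivalence $\lim_\Delta H\to\lim_{\Delta^{\times n}}H\,\mathrm{pr}_i$. Hence $\pi_*H$ is an algebra.

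*Proof of (c).* Let $N=\mathrm{Tw}(K)$, formed levelwise, with projection $(s,t):N\to K\times K^{op}$. The monoidal envelope of $T$ [HA, §2.2.4] consists of the necklaces and the morphisms with $\kappa$ active, under concatenation. This is $N^{op}$. Hence $\mathrm{Alg}_T(V)\simeq\mathrm{Hom}(N,C)^{op}$, and for $X\in\mathrm{Alg}(V)$ we get
$$\mathrm{Map}(\rho^*\pi^*X,\mathrm{bar}\,A)\simeq\mathrm{Map}_{\mathrm{Hom}(N,C)}(As,X^{op}t).\tag{2}$$

Natural transformations between functors $f,f':J\to E$ are the lifts to $\mathrm{Tw}(E)$ of the map $\mathrm{Tw}(J)\to E\times E^{op}$ given by $f$ and $f'$. This identification is natural in $J$ and $E$ [Ker, Tags 044L and 045L]. Taking ends over $\Delta$ identifies (2) with $\mathrm{Lift}((A\times X)w)$, where
$$w:\mathrm{Tw}(N)\to K\times K,\qquad(i\to i'\to j'\to j)\mapsto(i,j').$$

The map $w$ is levelwise cofinal. To contract $(u,v)/w$, replace first $i$ and then $i'$ by $u$. Next replace first $j$ and then $j'$ by the terminal object. Each replacement is joined to the preceding one by a natural transformation.

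By (S4b) and Step 2, the space (2) is naturally equivalent to $\mathrm{Alg}(\mathrm{Tw}\,C)(A,X)$. So the two sides of (c) represent the same presheaf. $\blacksquare$

## 5. The classical adjunction

Let $I$ be the category of operators of a small planar ∞-operad, and let $C$ be an $I$-monoidal category. Hörmann's setting, a cocartesian fibration of operads $\mathcal C\to\mathcal S$ with a map $I\to\mathcal S$, reduces to this by pullback.

Now let $K$ be the $I$-monoidal envelope of $I$, so that $K_u$ is the category of active arrows $x\to u$. Let $N$ be the fibrewise opposite of the envelope of $K^{op}$. An object of $N_u$ is an active arrow $y\to u$ together with an object $x\to y$ of $K_y$. Thus $N_u=\mathrm{Tw}(K_u)$, and the counit $s:N\to K$ is the source projection. This $N$ is Hörmann's ${}^{\downarrow\uparrow\downarrow}I$.

By the universal property of envelopes [HA, Proposition 2.2.4.9], $I$-algebras are monoidal functors $K\to C$. Likewise, oplax monoidal functors $K\to C$ are monoidal functors $N\to C$. The classical bar functor, which includes monoidal functors into oplax ones, becomes $s^*$.

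**Theorem 5** ([Hö, Theorem 3.15]). Suppose that the fibres of $C$ are cocomplete and its operations preserve colimits in each variable. Then $s^*$ has a left adjoint. It sends $G:N\to C$ to its relative left Kan extension along $N\to I$, the algebra $u\mapsto L_u=\mathrm{colim}_{N_u}G$.

*Proof.* If $x\in I$ has colours $x_1,\dots,x_r$, then $N_x=\prod_jN_{x_j}$, and each factor is weakly contractible. Hence $L_x=(L_{x_j})_j$, and every transport functor preserves this colimit.

We apply (S5) to $s$ on total categories. Let $\xi:x\to u$ be an object of $K_u$. By cocartesian transport, the comma category of $s$ over $\xi$ contains $N_u\times_{K_u}(K_u)_{/\xi}$ as a reflective, hence cofinal, subcategory. The functor
$$N_x=\mathrm{Tw}((K_u)_{/\xi})\to N_u\times_{K_u}(K_u)_{/\xi}$$
is also cofinal. Indeed, its comma category under $(i\to j,\ i\to\xi)$ is $\mathrm{Tw}(Z)$, where $Z$ is the category of objects under $i$ equipped with maps to $j$ and $\xi$ under $i$. Since $Z$ has an initial object, $\mathrm{Tw}(Z)$ is weakly contractible.

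So $s_!G$ exists, and the canonical map $\xi_!L_x\to(s_!G)(\xi)$ is invertible. This says that $s_!G$ preserves the cocartesian arrows out of $\mathrm{id}_x$ over active maps. The formula $L_x=(L_{x_j})_j$ says the same over inert maps. By inert–active factorization and cancellation, $s_!G$ preserves all cocartesian arrows. It is therefore monoidal, and $s_!$ is the required left adjoint.

The algebra corresponding to $s_!G$ is its restriction along $u\mapsto\mathrm{id}_u$. This section is right adjoint to the projection $K\to I$, so the restriction is the relative left Kan extension of $G$ along $N\to I$. $\blacksquare$

## References

* [BB] M. Blans and T. Blom, *On the chain rule in Goodwillie calculus*, arXiv:2410.20504.
* [BCN] L. Brantner, R. Campos and J. Nuiten, *PD operads and explicit partition Lie algebras*, arXiv:2104.03870.
* [DS] D. Dugger and D. Spivak, *Rigidification of quasi-categories*, Algebr. Geom. Topol. 11 (2011), 225–261.
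* [Hö] F. Hörmann, *Lectures on bar and cobar*, arXiv:2507.15133, July 2025.
* [HA] J. Lurie, *Higher Algebra*, 2017.
* [HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, Princeton University Press, 2009.
* [Ker] J. Lurie, *Kerodon*, kerodon.net.
* [R] C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001), 973–1007.
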